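# A short proof of the Isenberg–Knopf–Šešum blowdown conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isenberg, Knopf and Šešum conjectured that an open set of non-Kähler warped Berger metrics on $S^2\tilde\times S^2$ develops Type I singularities under Ricci flow, modeled on the Kähler "blowdown" soliton of Feldman, Ilmanen and Knopf. We prove this for an explicit open set, with a rate of convergence. Apart from one use of Shi's derivative estimate, the only parabolic estimate needed is the scalar maximum principle.

## 1. Introduction

### Setting and result

Let $\omega_1,\omega_2,\omega_3$ be the standard orthonormal left-invariant coframe on the unit sphere $S^3=SU(2)$. A *warped Berger metric* on $M=S^2\tilde\times S^2$ has the form
$$G=ds^2+f^2\omega_1^2+g^2(\omega_2^2+\omega_3^2),\qquad s_-\le s\le s_+ .$$
About $s_\pm$, the function $f$ extends to a smooth odd function with $f_s=\mp1$, and $g$ extends to a smooth positive even function. The orbits at $s_\pm$ are two-spheres $S_\pm$, called the *poles*. Put $a=g^2(s_-)$ and $b=g^2(s_+)$, so that $S_-$ has area $\pi a$.

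The *Closeness Assumptions* of [IKS] are:

- (a) $f\le g$;
- (b) $gg_s\le f$;
- (c) $|f_s|\le 2/\sqrt3$;
- (d) $b-3a\ge\delta^2$ for some $\delta>0$;
- (e) $g_s>0$ off the poles.

Put
$$\beta=1-\tfrac1{\sqrt2},\qquad \phi(z)=(1-z)-\beta(1-z)^2 .$$
The *blowdown soliton* [FIK] is the complete shrinking Kähler–Ricci soliton on $\mathcal O(-1)$ given by
$$H_a=\frac{dv^2}{4v\,\phi(a/v)}+v\,\phi(a/v)\,\omega_1^2+v\,(\omega_2^2+\omega_3^2),\qquad v\ge a .$$
The parameter $a$ is its scale. At time $t<0$, its self-similar Ricci flow is isometric to $H_{4|t|}$.

**Theorem.** *Let $G(t)$, $0\le t<T$, be the maximal Ricci flow starting from a warped Berger metric with*
$$f\le g,\qquad |f_s|\le\frac2{\sqrt3},\qquad \frac45 f\le gg_s\le f,\qquad -\frac{f_{ss}}f\le\frac{10^{-4}}{a}. \tag{H}$$

1. *Conditions (a)–(e) hold for all $t\in[0,T)$, and $b-3a$ is nondecreasing.*
2. *We have $T<\infty$, $\;|\mathrm{Rm}|\le C/(T-t)$, and $a(t)\sim4(T-t)$. So the singularity is of Type I, and the area of $S_-$ tends to zero.*
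3. *For every $x\in S_-$ and $\lambda_k\to\infty$, the pointed flows $\big(M,\lambda_kG(T+t/\lambda_k),x\big)$, $t<0$, subconverge smoothly to the blowdown soliton. Moreover, in the coordinate $v=g^2$,*
$$|G(t)-H_{a(t)}|_{H_{a(t)}}\le C\,v^{1/400}\qquad\text{on }\{v\le2000\,a(0)\}. \tag{1}$$

Blow-ups centered at times $t_k\to T$ and normalized by $|\mathrm{Rm}|(x,t_k)$ differ from those in part 3 by bounded time translations, so they are covered too.

**Corollary (Main Conjecture of [IKS]).** *The warped Berger class contains a nonempty $C^2$-open set of non-Kähler metrics that satisfy the Closeness Assumptions and whose Ricci flows have properties 1–3.*

### Previous results

For $U(2)$-invariant Kähler data, convergence to the blowdown soliton is due to Máximo [M], Song [So] and Guo–Song [GS].

Isenberg, Knopf and Šešum [IKS] proved that (a)–(d) are preserved. They reduced the rest of their Main Conjecture to two further conjectures: that $g$ keeps its minimum on $S_-$, and that blow-up limits satisfy $gg_{ss}=1$ there. The recent classification of noncompact $U(2)$-invariant shrinkers by Dung, Ribeiro and Tran [DRT] can replace the second of these, but does not address the first. Stolarski [St] and Hughes [Hu] constructed individual flows with this singularity model without a Kähler assumption.

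The strongest known results are the nonlinear stability theorems of Shin [Sh] and Kim–Ozuch [KO]. They assume no symmetry, and in that respect go far beyond this paper. The singularity formation in the Corollary can be obtained by applying [KO] near a suitable Kähler flow. Both proofs rest on the spectral analysis of the weighted Lichnerowicz Laplacian of the soliton, first carried out by Naff and Ozuch [NO]. They then fix a gauge and remove nine nonnegative modes, by modulation in [Sh] and by a Ważewski argument in [KO].

### What is new

The main contribution is the short proof. It uses no spectral theory, gauge fixing, entropy, noncollapsing theorem or pseudolocality, and no classification of solitons or ancient solutions. It rests on two observations.

- Near $S_-$, the pair $(f_s,\,fg_s/g)$ is trapped by two linear inequalities. These force the Kähler defect to decay (Step 3).
- The difference between $f^2/g^2$ and its value on the soliton satisfies a scalar equation whose reaction term factors and has a good sign (Step 5).

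The hypothesis (H) is also explicit. It covers the families $\mathcal G_{\alpha,\delta,\varepsilon}$ of [IKS, §2.4] for every profile $f$ allowed there, once $\alpha=g(s_-)$ is small. For data satisfying (H), the Theorem gives the conclusions of both auxiliary conjectures of [IKS].

Several ideas are borrowed, though the statements involved are reproved here. The quantity $\Omega$ below and the inequalities of Step 1 come from [IKS]. Applying the maximum principle to linear combinations of $f_s$, $fg_s/g$ and $f^2/g^2$ is Appleton's method [A]. Comparison with the soliton by barriers was used by Máximo [M] in the Kähler case.

### Standard facts used

- **(F1)** At a finite maximal time, the curvature of a closed Ricci flow is unbounded [H1].
- **(F2)** If a closed four-dimensional Ricci flow has $|\mathrm{Rm}|\le1$ for $-1\le t\le0$, then $|\nabla\mathrm{Rm}|$ is bounded by a universal constant at $t=0$ [Shi].
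- **(F3)** Suppose pointed closed Ricci flows have curvature uniformly bounded on compact time intervals. Suppose also that, at one time, the unit balls about the base points have volume bounded below. Then a subsequence converges smoothly to a complete Ricci flow [H2, CGT].
- **(F4)** A complete Ricci flow of bounded curvature is determined by its initial metric [CZ].

Facts (F3) and (F4) serve only to pass from (1) to smooth convergence of flows. Throughout, $C$ and $c$ denote positive constants that may depend on $G(0)$ and may change from line to line.

## 2. The equations

Define
$$v=g^2,\qquad q=\frac{f^2}{g^2},\qquad p=f_s,\qquad \Omega=\frac{gg_s}{f},\qquad m=\frac{fg_s}{g}=q\Omega,\qquad \sigma=\frac{1+\Omega^2}2 .$$
These are smooth radial functions on all of $M$, and all but $v$ are scale invariant. Note that
$$v_s=2f\Omega,\qquad (\log v)_s=\frac{2m}f,\qquad(\log q)_s=\frac{2(p-m)}f,\qquad g_s^2=q\Omega^2 .$$

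The orthonormal frame dual to $ds,\,f\omega_1,\,g\omega_2,\,g\omega_3$ is parallel along radial geodesics. In this frame the standard curvature formulas (see, e.g., [A, §2]) read
$$\kappa_{01}=-\frac{f_{ss}}f,\quad \kappa_{02}=\kappa_{03}=-\frac{g_{ss}}g,\quad \kappa_{12}=\kappa_{13}=\frac{q-p\Omega}v,\quad\kappa_{23}=\frac{4-3q-q\Omega^2}v. \tag{2}$$
The other nonzero components have four distinct indices and are constant multiples of $(p-m)/v$.

Ricci flow preserves isometries, and hence the warped Berger class. Let $\partial_t$ be the derivative at a fixed point of $M$, and let $\Box=\partial_t-\Delta$. On radial functions, $\Delta=\partial_s^2+(f_s/f+2g_s/g)\partial_s$. By (2), the flow is
$$\Box\log f=-\frac{2q}v,\qquad \Box\log g=\frac{2q-4}v,\qquad[\partial_t,\partial_s]=-\Big(\frac{f_{ss}}f+2\frac{g_{ss}}g\Big)\partial_s. \tag{3}$$
Introduce the operators
$$L=\Box+2\frac{f_s}f\partial_s,\qquad \tilde L=L-2\frac{q_s}q\partial_s=\partial_t-\partial_s^2-\Big(3\frac{f_s}f-2\frac{g_s}g\Big)\partial_s .$$

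**Lemma.** *Off the poles,*
$$Lv=4\,[\,q-2+\Omega(p-m)\,],\qquad Lq=\frac{4q}v\,[\,2(1-q)+\Omega(p-m)\,], \tag{4}$$
$$Lp=\frac{4q}vP,\qquad Lm=\frac{4q}vQ, \tag{5}$$
*where $P=2m-(1+\sigma)p$ and $Q=p+2\Omega-(2+\sigma)m$, and*
$$\tilde L\Omega=\frac4v(1-\Omega^2)\Big(p-\frac m2\Big). \tag{6}$$
*At the poles,*
$$a'=4\Omega|_{S_-}-8,\qquad b'=-4\Omega|_{S_+}-8. \tag{7}$$

*Proof.* For $h>0$ we have
$$\frac{Lh}h=\Box\log h+\frac{2p}f(\log h)_s-(\log h)_s^2 .$$
Taking $h=v$ and $h=q$ gives (4).

For radial $h$, the commutator in (3) gives $\Box(h_s)=(\Box h)_s-(f_s^2/f^2+2g_s^2/g^2)h_s$. Also $Lf=(p^2-2q^2)/f$. The product rule $L(hk)=hLk+kLh-2h_sk_s$ then yields
$$L(fh_s)=f(\Box h)_s-\frac{4q\sigma}v\,fh_s .$$
Taking $h=\log f$ and $h=\log g$ gives (5).

The product rule applied to $m=q\Omega$ gives $q\tilde L\Omega=Lm-\Omega Lq$, which is (6). Finally, at a pole, (3) gives $v_t=2v_{ss}-8=4p\Omega-8$. ∎

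**The maximum principle.** We work on $M\times[0,T)$ or on a part of it bounded by level sets of $v$. Suppose a smooth radial function $Z$ satisfies $Z\ge k$ at $t=0$, on the bounding level sets, and at any pole in the region. If $Z<k$ somewhere, then minimizing $Z$ up to that time gives a point where
$$Z<k,\qquad Z_s=0,\qquad LZ\le0 .$$
The same holds for $\tilde L$ with no condition at the poles, because $\tilde LZ$ extends continuously to $Z_t-4Z_{ss}$ there.

## 3. Proof of the Theorem

Rescale so that $a(0)=10^{-3}$.

### Step 1. Preservation of (a)–(d)

By (6), each of $1\pm\Omega$ solves a homogeneous linear equation for $\tilde L$, with zeroth-order coefficient bounded on compact time intervals. Hence $|\Omega|\le1$, which gives (b).

At a spatial critical point of $q$ with $q>1$ we have $p=m$, so $Lq<0$ by (4). Since $q=0$ at the poles, $q\le1$. This is (a).

Now $|2m|\le2|\Omega|\le1+\sigma$, so $p\,Lp<0$ wherever $|p|>1$. Since $|p|=1$ at the poles, (c) is preserved.

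By (7), $a'\le-4$ and $b'\ge-12$. So $b-3a$ is nondecreasing, and
$$T\le a(0)/4=1/4000 .$$
We record the resulting bounds:
$$|m|\le q\le1,\quad |p|\le1.16,\quad |g_s|\le1,\quad v_s^2\le4v,\quad|P|\le5,\quad|Q|\le7,\quad|Lv|\le17. \tag{8}$$

### Step 2. Initial and boundary values

Whenever $\Omega>0$ on $M$, we can use $v$ as the radial coordinate, with $\partial_v=(2f\Omega)^{-1}\partial_s$. Then $(f^2)_v=p/\Omega$, so
$$q=\frac1v\int_a^v\frac p\Omega\,dv . \tag{9}$$

At $t=0$, (H) gives $f_{ss}\ge-f/10$ and $\Omega\ge4/5$. Hence $p_v\ge-1/16$, so
$$p\ge1-\frac{v-a}{16}.$$
Since $p=-1$ on $S_+$, we get $b(0)\ge32$. Thus (d) holds, and $a<1<3<b$ for all $t<T$.

On $\{v\le3\}$ at $t=0$ we have $p\ge\frac{13}{16}$, and then $m\ge\frac{13}{20}(v-a)/v$ by (9). Therefore, at $t=0$,
$$p\ge\tfrac{13}{16}\ \text{ and }\ p+\tfrac45m\ge1\ \text{ on }\{v\le2\},\qquad p,m\ge0.64\ \text{ on }\{1\le v\le3\}. \tag{10}$$

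Let $h$ be either $p$ or $m$. On the spacetime region $\{1\le v\le3\}$, which contains no pole, put
$$Z=h+2(v-2)^2+160\,t .$$
Then $Z\ge0.64$ at $t=0$ and on the level sets $v=1$ and $v=3$. By (5) and (8),
$$LZ=Lh+4(v-2)Lv-4v_s^2+160\ge-28-68-48+160>0 .$$
So $Z\ge0.64$ throughout. Since $160\,T\le0.04$,
$$p,\,m\ge\tfrac35\qquad\text{on }\{v=2\},\text{ for all }t<T. \tag{11}$$
This level set divides spacetime into the inner region $I=\{v\le2\}$, which contains $S_-$, and the outer region $O=\{v\ge2\}$, which contains $S_+$.

### Step 3. The trapping inequalities

We claim that
$$\Omega>\tfrac34\ \text{ on }M\times[0,T),\qquad p\ge\tfrac59\ \text{ on }I. \tag{12}$$
Let $[0,T_1)$ be the maximal interval on which $\Omega>3/4$ everywhere, and work on that interval. There $m\ge0$.

First consider $Y=p+\frac45m$ on $I$. It equals $1$ on $S_-$. By (10) and (11), it is at least $1$ at $t=0$ and on $\{v=2\}$. Wherever $Y<1$,
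$$\frac v{4q}LY=\frac85\Omega+\frac{14}{25}m-\Big(\frac15+\sigma\Big)Y>\frac85\cdot\frac34-\frac65=0 .$$
Hence $Y\ge1$ on $I$.

Next, $p\ge5/9$ holds on $I$ at $t=0$, on $S_-$, and on $\{v=2\}$. At a point of $I$ where $p<5/9$, the bound $Y\ge1$ forces $m>5/9$, so $P=2m-(1+\sigma)p>0$. Hence $p\ge5/9$ on $I$. In particular,
$$p-\frac m2\ge\frac1{18}\qquad\text{on }I. \tag{13}$$

By (6), (8) and (13), $\tilde L\Omega\ge0$ on $I$ and $\tilde L\Omega>-4$ on $O$. The maximum principle on all of $M$ gives $\Omega\ge\frac45-4t\ge0.799$. So $T_1=T$, which proves (12).

Thus (e) is preserved and $\min v=a$. This completes part 1.

### Step 4. The Type I bound

We first show that, for some constant $K$,
$$|p-1|\le Km\ \text{ on }I,\qquad|p+1|\le Km\ \text{ on }O. \tag{14}$$
Near the poles $|p|=1+O(f^2)$, so we can choose $K\ge100$ such that (14) holds at $t=0$.

Let $Z$ be one of the functions $Km\pm(p-1)$ on $I$, or $Km\pm(p+1)$ on $O$. It vanishes at the pole, and it is positive on $\{v=2\}$ by (11). Wherever $Z<0$ we have $m<0.03$, so $Q\ge-1.16+1.5-0.09=\frac14$. At such points
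$$\frac v{4q}LZ=KQ\pm P\ge25-5>0 .$$
This proves (14).

Next we claim that
$$|\mathrm{Rm}|\le C/a(t). \tag{15}$$
Suppose not. Since $a$ is decreasing, there are points $(x_0,t_0)$ such that
$$\Lambda=|\mathrm{Rm}|(x_0,t_0)=\max_{M\times[0,t_0]}|\mathrm{Rm}|$$
and $A=\Lambda a(t_0)$ is arbitrarily large. For large $A$ we have $t_0\ge T/2\ge1/\Lambda$.

Work with the rescaled metric $\Lambda G(t_0)$. It has $g^2\ge A$, and $|\nabla \mathrm{Rm}|\le C$ by (F2). Its $s$-interval has length at least $1$, because $|g_s|\le1$. By (2) and (8), all curvature components other than $\kappa_{01}$ and $\kappa_{02}=\kappa_{03}$ are $O(1/A)$, whereas $|\mathrm{Rm}|(x_0)=1$. So there is an $s$-interval $J$ of length $c$ on which
$$|g_{ss}|\ge cg\ \text{ throughout,}\qquad\text{or}\qquad|f_{ss}|\ge cf>0\ \text{ throughout.}$$
Here $c$ and $C$ do not depend on $A$.

In the first case, $g_s$ changes by at least $c^2\sqrt A$ along $J$. For large $A$ this contradicts $|g_s|\le1$.

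In the second case,
$$\operatorname{osc}_Jp\ge c\int_Jf\,ds . \tag{16}$$
Since $p=f_s$ is bounded, this gives $f\le C$ on $J$, and so $m\le q\le C/A$ there. By (14), $p$ stays within $C/A$ of one of the values $\pm1$ on $J$. The left side of (16) is therefore $O(1/A)$. But $f>0$ and $|f_s|\ge\frac12$ on $J$, so the right side is at least $c^3/4$. This is impossible for large $A$, and (15) follows.

By (F1) and (15), $a(t)\to0$ as $t\to T$. Since $a'\le-4$, we have $a\ge4(T-t)$. Hence $|\mathrm{Rm}|\le C/(T-t)$.

### Step 5. Decay to the soliton

Work on $I$ and put $\varepsilon=1/200$. We use one barrier twice. By (8), $vL(v^\varepsilon)\ge-17\varepsilon v^\varepsilon$. Hence every operator of the form
$$\mathcal D=vL-\xi\,v\partial_v+\mu,\qquad\text{with functions }|\xi|\le18,\ \ \mu\ge\tfrac13, \tag{17}$$
satisfies
$$\mathcal Dv^\varepsilon\ge\big(\tfrac13-35\varepsilon\big)v^\varepsilon\ge\tfrac1{10}v^\varepsilon .$$

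**The Kähler defect.** Let $w=1-\Omega\ge0$. Equation (6) says that $\mathcal Dw=0$ for
$$\mathcal D=v\tilde L+4(1+\Omega)(p-m/2).$$
By (8) and (13), this operator has the form (17), with $\xi=8\Omega(p-m)$.

Choose $N>0$ so that $Z=Nv^\varepsilon-w$ is nonnegative at $t=0$ and on $\{v=2\}$. Since $\mathcal DZ>0$, the function $Z$ has no negative minimum, even on $S_-$. Together with (7), this gives
$$0\le1-\Omega\le Cv^\varepsilon,\qquad|a'+4|\le Ca^\varepsilon . \tag{18}$$
In particular $a(t)\sim4(T-t)$, which completes part 2.

**The profile.** Put
$$z=\frac{a(t)}v\in(0,1],\qquad\eta=q-\phi(z),$$
$$\psi=-z\phi'(z)=(1-2\beta)z+2\beta z^2,\qquad\chi=\beta(2z^2-1).$$
Then $0\le\psi\le1$, $\ v\partial_v\phi=\psi$, and $v^2\partial_v^2\phi=z^2\phi''-2\psi$. Using (4), the chain rule, and $v_s^2=4vq\Omega^2$, we get
$$\frac v4L\eta=2q(1-q)+(2-q)\psi-\frac{a'}4\phi'+q\Omega^2(z^2\phi''-2\psi)+(q-\psi)\,\Omega(p-m).$$
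Substitute $p-m=\Omega\,vq_v=\Omega(\psi+v\eta_v)$. In the terms not containing $\eta_v$, replace $\Omega$ by $1$ and $a'$ by $-4$. By (18) and $a\le v$, the error is $O(v^\varepsilon)$. Thus
$$\frac v4L\eta-\Omega^2(q-\psi)\,v\eta_v=-2q^2+(2-2\psi+z^2\phi'')\,q+(2\psi-\psi^2+\phi')+O(v^\varepsilon).$$
Expanding, and using $2\beta^2-4\beta+1=0$, gives the polynomial identities
$$2-2\psi+z^2\phi''=2(\phi-\chi),\qquad2\psi-\psi^2+\phi'=2\phi\chi .$$
The quadratic in $q$ therefore factors as $-2(q+\chi)(q-\phi)$, and we obtain
$$vL\eta-4\Omega^2(q-\psi)\,v\eta_v+8(q+\chi)\,\eta=O(v^\varepsilon). \tag{19}$$

By (8) and (12), $\frac12\le p/\Omega\le2$ on $I$. So (9) gives
$$\tfrac12(1-z)\le q\le2(1-z). \tag{20}$$
Since $\frac14<\beta<\frac3{10}$,
$$8(q+\chi)\ge4(1-z+z^2)-\tfrac{12}5\ge\tfrac35 .$$
Hence (19) reads $|\mathcal D\eta|\le Cv^\varepsilon$ for an operator of the form (17).

On $S_-$ we have $\eta=0$. So for large $N$, the functions $Z=Nv^\varepsilon\pm\eta$ are nonnegative at $t=0$, on $S_-$ and on $\{v=2\}$, and they satisfy $\mathcal DZ>0$. They have no negative minimum, and therefore
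$$|q-\phi(z)|\le Cv^\varepsilon\qquad\text{on }I. \tag{21}$$

### Step 6. Convergence

Since $\phi$ vanishes on $S_-$, we first turn (21) into a relative estimate. By (14), (18) and (20),
$$|p/\Omega-1|\le C(1-z+v^\varepsilon).$$
The right side increases with $v$. So (9) and the definition of $\phi$ give
$$|q-\phi|\le C(1-z)(1-z+v^\varepsilon).$$
Use this bound where $1-z\le v^{\varepsilon/2}$, and use (21) elsewhere. Since $\frac12(1-z)\le\phi\le1-z$, we obtain
$$|q/\phi-1|\le Cv^{\varepsilon/2}\qquad\text{on }I. \tag{22}$$
Also $q/\phi\ge\frac12$ by (20).

In the coordinate $v$,
$$G(t)=\frac{dv^2}{4vq\,\Omega^2}+vq\,\omega_1^2+v(\omega_2^2+\omega_3^2).$$
Comparing coefficients with $H_{a(t)}$, we see that (18) and (22) give (1). The identification by $v$ extends smoothly across $S_-$: for both metrics, $\sqrt{v-a}$ is a smooth odd function of the distance to $S_-$, with positive derivative.

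Now let $G_k(t)=\lambda_kG(T+t/\lambda_k)$, and fix $t<0$ and $R>1$. By part 2, $\lambda_k\,a(T+t/\lambda_k)\to4|t|$. By (1), the region $\{v\le Ra\}$ of $(M,G_k(t))$ is $(1+o(1))$-bi-Lipschitz to the region $\{v\le4|t|R\}$ of $H_{4|t|}$. As $R\to\infty$, these regions exhaust the soliton. So $(M,G_k(t),x)$ converges to $H_{4|t|}$ in the pointed Lipschitz sense, for every $t<0$.

In particular, the unit balls about $x$ at $t=-1$ have volume bounded below. Also $|\mathrm{Rm}_{G_k(t)}|\le C/|t|$. By (F3), a subsequence converges smoothly to a complete Ricci flow on $(-\infty,0)$. By uniqueness of pointed limits, its slice at each time $t$ is isometric to $H_{4|t|}$. By (F4), it is the self-similar flow of the blowdown soliton. This proves part 3. ∎

## 4. Proof of the Corollary

Let $\mathcal U$ be the set of warped Berger metrics that satisfy, on all of $M$ including the poles,
$$q<1,\qquad|p|<\tfrac2{\sqrt3},\qquad\tfrac45<\Omega<1,\qquad a\,\kappa_{01}<10^{-4}.$$
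These conditions are $C^2$-open in the warped Berger class, and they imply (H). By the Theorem, every metric in $\mathcal U$ satisfies (a)–(e), and its flow has properties 1–3.

*The set $\mathcal U$ is nonempty.* Take $0<\alpha<1/100$ and $1-\alpha<\theta<1$, and put
$$f=\sin s,\qquad g^2=\alpha^2+2\theta(1-\cos s),\qquad0\le s\le\pi .$$
Then $|p|\le1$, $\ \Omega=\theta$, $\ a\kappa_{01}=\alpha^2$, and
$$g^2-f^2=(\cos s-\theta)^2+\alpha^2-(1-\theta)^2>0 .$$

*No metric in $\mathcal U$ is Kähler for any complex structure.* A Kähler form is harmonic, so it is invariant under the connected group $U(2)$ of isometries. The principal isotropy group fixes $ds$ and $\omega_1$ and rotates the $(\omega_2,\omega_3)$-plane. The Kähler form would therefore be
$$\pm f\,ds\wedge\omega_1\pm g^2\,\omega_2\wedge\omega_3 .$$
Since $d\omega_1=\pm2\,\omega_2\wedge\omega_3$, such a form is closed only if $\Omega\equiv\pm1$. This fails on $\mathcal U$. ∎
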